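# Mori contractions on compact Kähler threefolds: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Peternell's theorem on extremal contractions of non-algebraic compact Kähler threefolds. The exceptional divisor is found from a single class on the boundary of the Kähler cone, and it is identified before anything is contracted.

## Introduction

This paper gives a new proof of the main result of [Pe98], the second article of the series [CP97], [Pe98], [Pe01].

**Main Theorem.** *Let $X$ be a compact Kähler threefold which is not algebraic and for which $K_X$ is not nef. Suppose that one of the following holds:*

- *(I) $X$ has an algebraic approximation;*
- *(II) $\kappa(X)=2$;*
- *(III) $X$ is bimeromorphic to a good minimal model.*

*Then:*

*(1) Some rational curve $C\subset X$ satisfies $K_X\cdot C<0$.*

*(2) There is a holomorphic surjection $\varphi:X\to Y$ onto a normal complex space, with $\varphi_*\mathcal O_X=\mathcal O_Y$, which is one of the following:*

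- *(a) a $\mathbf P_1$-bundle or conic bundle over a non-algebraic surface, which is possible only under (I);*
- *(b) the contraction to a point of an irreducible divisor $S$, where $(S,N_S)$ is $(\mathbf P_2,\mathcal O(-1))$, $(\mathbf P_2,\mathcal O(-2))$, $(\mathbf P_1\times\mathbf P_1,\mathcal O(-1,-1))$, or the quadric cone with $\mathcal O(-1)$;*
- *(c) the blow-up of a smooth curve in a smooth threefold $Y$.*

*In cases (a) and (b) the space $Y$ is Kähler, and $\varphi$ contracts an extremal ray of $\overline{NE}(X)$.*

The original proof relies on the classification of non-splitting families of rational curves in [CP97], on abundance for the nearby projective fibres, and on a duality argument with $\partial\bar\partial$-closed currents.

The most direct modern route known to us is that of Höring and Peternell [HP16], [HP15], whose smooth case is outlined in [HP18]. They first prove a cone theorem, using divisorial Zariski decompositions and bend-and-break. They then contract a possibly non-normal divisor by means of the nef reduction and the theorem of Ancona and Vo Van Tan. For uniruled threefolds they need Păun's positivity theorem for relative adjoint classes. Mori's classification [Mo82] must still be added to obtain the list (a)–(c). Hacon and Xie [HX26] have since constructed contractions in every dimension, as part of a full Kähler minimal model program. These works prove much more than the Main Theorem.

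None of the tools just named is used here. The deep inputs that remain are the Demailly–Păun criterion, on which [HP16] also rests, and, under (I) only, the projective theorem of [BDPP13].

The method is as follows. We move a general Kähler class $\omega$ until $\alpha=K_X+\omega$ reaches the boundary of the Kähler cone. Generality makes all $\alpha$-trivial curves proportional, which replaces the cone theorem. If $\alpha^3>0$, there is a surface $S$ with $\alpha^2\cdot S=0$.

- If $\alpha$ vanishes on $S$, the parity of $K_X\cdot S^2$ forces $S$ to be a plane or a quadric.
- Otherwise $S$ is ruled. Any failure of $S$ to be a $\mathbf P_1$-bundle would give a rigid $K_X$-negative curve, and no such curve exists.

If $X$ is uniruled, its rational quotient carries a nef class which is zero on all curves. Adding a large multiple of this class to $\omega$ gives $\alpha^3>0$, unless $X$ is already a conic bundle.

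Several ideas are borrowed. The null locus of $K_X+\omega$ is the basic object of [HP16] and [CH20], and the Hodge index theorem is applied to this class in [Hö18]. Comparing $\omega\cdot F$ with $2$ on a uniruled threefold comes from [HP15]. Using deformations of curves in place of vanishing theorems is Kollár's idea [Ko91], applied to reducible curves in [Pe01]. The computation in (1.4) is a variant of Mori's, the gluing in (1.6) is the one in [HP16, sect. 3], and step (2) of (2.3) is close in spirit to [BCD07].

## Preliminaries

**(0.1)** Threefolds are smooth and connected unless stated otherwise. Curves and surfaces in them are irreducible and reduced. A *class* is an element of $H^{1,1}(X,\mathbf R)$, and it is *nef* if it is a limit of Kähler classes. The cone $\overline{NE}(X)\subset H^4(X,\mathbf R)$ is the closed cone spanned by the curves. A map *contracts a ray* $R$ if the curves it maps to points are exactly those with class in $R$. A *conic bundle* is a flat map whose fibres are isomorphic to plane conics.

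An *algebraic approximation* of $X$ is a smooth family $\mathcal X=(X_t)$ of compact Kähler manifolds over a ball, with $X_0=X$ and with $X_t$ projective for some $t$ arbitrarily close to $0$. A *good minimal model* has terminal singularities and semi-ample canonical bundle.

**(0.2)** We use the following results of Demailly and Păun [DP04]. Let $M$ be a compact Kähler manifold of dimension $n$. Let $\mathcal P$ be the set of classes $\gamma$ with $\gamma^{\dim V}\cdot V>0$ for every irreducible subvariety $V\subset M$ of positive dimension.

- (i) The Kähler cone is a connected component of $\mathcal P$. In particular, a nef class in $\mathcal P$ is Kähler.
- (ii) A nef class with $\gamma^n>0$ contains a Kähler current. Hence it is positive on every curve that is not contained in the polar set of this current.

**(0.3)** Besides the theory of surfaces [BHPV04], we need these standard facts.

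- (a) For $\eta$ Kähler on a compact threefold, the form $x\mapsto\eta\cdot x^2$ has signature $(1,h^{1,1}-1)$.
- (b) The irreducible components of the cycle space and of the Douady space of a compact Kähler manifold are compact [Fu78].
- (c) A compact connected divisor with ample conormal bundle contracts to a normal point [Gr62]. A divisor which is a $\mathbf P_1$-bundle, with normal bundle of degree $-1$ on the fibres, is the exceptional divisor of a smooth blow-up [FN71].
- (d) If $\varphi:X\to Y$ is proper, $X$ is smooth and $-K_X$ is $\varphi$-ample, then $R^1\varphi_*\mathcal O_X=0$ [Na87].
- (e) An ample line bundle $H$ on a projective surface with $h^0(H)\ge H^2+2$ is very ample, and then equality holds [Fj75].
- (f) A normal surface singularity with simply connected link is a smooth point [Mu61].
- (g) A projective manifold whose canonical class is not pseudo-effective is uniruled [BDPP13].

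A *CM curve* is a compact subspace of pure dimension one without embedded points. The next lemma is due to Ein and Kollár [Ei86], [Ko91]. We recall the argument to show that projectivity of $X$ plays no role.

**0.4 Lemma.** *Let $Z$ be a CM curve in a threefold $X$. Then the Douady space of $X$ has dimension at least $-K_X\cdot Z$ at $[Z]$.*

**Proof.** Let $I$ be the ideal of $Z$, and put $N=\mathcal Hom(I,\mathcal O_Z)$. By the Hilbert–Burch theorem, $I$ is locally generated by the maximal minors of a matrix, and local deformations lift by lifting this matrix. So the obstructions lie in $H^1(N)$, and the dimension is at least $\chi(N)$.

The complex $R\mathcal Hom(I,\mathcal O_Z)$ is perfect on the projective curve $Z$, of rank one and with trivial determinant. Its Euler characteristic is therefore $\chi(\mathcal O_Z)$. Its cohomology sheaves are $N$ and $\mathcal Ext^1(I,\mathcal O_Z)=\omega_Z\otimes K_X^{-1}$. By duality,
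$$\chi(N)=\chi(\mathcal O_Z)+\chi(\omega_Z\otimes K_X^{-1})=\chi(\mathcal O_Z)-\chi(K_X|_Z)=-K_X\cdot Z.\qquad\square$$

**(0.5)** Let $C\simeq\mathbf P_1$ lie in $X$. A CM curve $Z$ with cycle $2C$ satisfies $I_C^2\subset I_Z$, since this holds generically and $Z$ has no embedded points. So these curves correspond to the line bundle quotients $N_C^*\to J=I_C/I_Z$, and $\chi(\mathcal O_Z)=2+\deg J$.

**0.6 Lemma.** *Let $X$ be a compact Kähler threefold, $\ell$ a curve, and $D$ a class with $D\cdot\ell<0$. Suppose that for every Kähler class $\eta$ the class*
$$\eta'=\eta-\frac{\eta\cdot\ell}{D\cdot\ell}\,D$$
*is non-negative on all curves. Then $\mathbf R_+[\ell]$ is an extremal ray of $\overline{NE}(X)$.*

**Proof.** Let $z_1+z_2=[\ell]$ with $z_i\in\overline{NE}(X)$. Since $\eta'\cdot\ell=0$, we get $\eta'\cdot z_i=0$. This equation is linear in $\eta$, so it holds for all classes $\eta$. It says that $z_i=\frac{D\cdot z_i}{D\cdot\ell}[\ell]$. $\square$

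## 1. Surfaces on the boundary of the Kähler cone

**(1.1)** Let $X$ be a compact Kähler threefold. Call a Kähler class $\omega$ *general* if $\omega\cdot z\ne0$ for every non-zero integral combination $z$ of classes of curves. This excludes countably many hyperplanes, so general classes are dense in the Kähler cone.

A *critical class* is a class $\alpha=K_X+\omega$, with $\omega$ a general Kähler class, such that
$$\alpha\ \text{is nef but not Kähler},\qquad \alpha^3>0 .$$
Throughout this section we fix a critical class $\alpha$.

A curve $C$ is *null* if $\alpha\cdot C=0$. In that case $-K_X\cdot C=\omega\cdot C>0$. If $C$ and $C'$ are null, then $\omega$ vanishes on $(K_X\cdot C')[C]-(K_X\cdot C)[C']$, so this class is zero. Thus **all null curves have proportional classes.** Since $\alpha$ is nef, every component of an effective cycle of $\alpha$-degree zero is null.

**1.2 Lemma.** *There is a surface $S\subset X$ with $\alpha^2\cdot S=0$.*

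**Proof.** By (0.2.i) there is either such a surface or a null curve. A null curve moves by (0.4). By (0.3.b), its deformations yield an irreducible subvariety $V$ of dimension at least two which is covered by null curves. Applying (0.2.ii) on a desingularisation of $V$, we get $\alpha^{\dim V}\cdot V=0$. Since $\alpha^3>0$, the variety $V$ is a surface. $\square$

**(1.3)** Let $\mu:\hat S\to S$ be the minimal desingularisation of the normalisation. The surface $\hat S$ is Kähler. Put
$$a=\mu^*\alpha,\qquad w=\mu^*\omega,\qquad L=-\mu^*K_X,\qquad M=-\mu^*S .$$
Then $a$ and $w$ are nef, with $a^2=0$, $w^2>0$ and $L\equiv w-a$. Adjunction gives
$$-K_{\hat S}=L+M+\Delta .$$
Here $\Delta$ is an effective divisor, which contains every curve of $\hat S$ that maps onto a curve in $\operatorname{Sing}S$.

**1.4 Proposition.** *If $a=0$, then $(S,N_S)$ is one of the four pairs in (b).*

**Proof.** (1) We have $\omega\cdot\alpha\cdot S=0$. Also $\omega\cdot\alpha^2>0$, because $\omega-\varepsilon\alpha$ is Kähler for small $\varepsilon>0$. So (0.3.a) gives $\omega\cdot S^2<0$. As $L\equiv w$, this means $L\cdot M>0$.

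The bundle $L$ is nef and big, so $\hat S$ is projective. All curves in $S$ are null, hence proportional in $X$. Therefore $M\equiv cL$ for some number $c$, and $c>0$.

(2) The integer $L\cdot M=K_X\cdot S^2$ is even, since Riemann–Roch on $X$ gives
$$\chi(\mathcal O_X(S))+\chi(\mathcal O_X(-S))-2\chi(\mathcal O_X)=-\tfrac12K_X\cdot S^2 .$$
Hence $L\cdot M\ge2$. From $K_{\hat S}\cdot L<0$ we get $p_g(\hat S)=0$, so $\chi(\mathcal O_{\hat S})\le1$. Kawamata–Viehweg vanishing now yields
$$0\le h^0(K_{\hat S}+L)=\chi(\mathcal O_{\hat S})-\tfrac12\,(L\cdot M+L\cdot\Delta).$$
Consequently
$$\chi(\mathcal O_{\hat S})=1,\qquad L\cdot M=2,\qquad L\cdot\Delta=0 .$$
The last equation shows that $\mu$ contracts $\Delta$. So the hypersurface $S$ has isolated singularities and is normal. By the Nakai–Moishezon criterion, $-K_X|_S$ and $N_S^*$ are ample.

(3) Since $L^2\cdot M^2=(L\cdot M)^2=4$, one of these two ample bundles, say $H$, has $H^2\le2$. We have $-K_{\hat S}\cdot\mu^*H=H^2+2$, and $h^2(\mu^*H)=0$ because $(K_{\hat S}-\mu^*H)\cdot L<0$. By normality and Riemann–Roch,
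$$h^0(S,H)=h^0(\hat S,\mu^*H)\ge\chi(\mu^*H)=H^2+2 .$$
By (0.3.e), $H$ embeds $S$ as a plane or as an irreducible quadric. The bundle $N_S^*$ is numerically proportional to $H$. Its square is $1$ or $4$ on the plane, and $2$ on the quadric. This gives the list. $\square$

**1.5 Proposition.** *If $a\ne0$, then $S$ is a $\mathbf P_1$-bundle over a smooth curve. Its fibres are the null curves of $X$, and $N_S$ has degree $-1$ on them.*

**Proof.** (1) *The ruling.* The Hodge index theorem on $\hat S$ gives $a\cdot w>0$, hence $L\cdot a>0$.

Consider the form $Q(x)=\alpha\cdot x^2$ on $H^{1,1}(X,\mathbf R)$. It is a limit of the forms in (0.3.a), and $Q(\alpha)>0$. So $Q$ is negative semi-definite on the orthogonal complement of $\alpha$, which contains $S$. If $Q(S)$ were zero, $S$ would lie in the kernel of $Q$. This contradicts $\alpha\cdot S\cdot\omega=a\cdot w>0$. Hence $M\cdot a=-Q(S)>0$.

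It follows that $K_{\hat S}\cdot a<0$. By (1.5.a) below, $a$ is a positive multiple of the fibre class $f$ of a ruling of $\hat S$. In the equation
$$2=L\cdot f+M\cdot f+\Delta\cdot f$$
the first two terms are positive integers and the third is non-negative. So
$$L\cdot f=M\cdot f=1,\qquad\Delta\cdot f=0 .$$

The direct image of any fibre is a cycle of null curves of anticanonical degree $1$, hence a single null curve. Call its class $\ell$. Conversely, every null curve $C$ is proportional to $\ell$, so $S\cdot C<0$ and $C\subset S$. A curve in $\hat S$ above $C$ is $a$-trivial and so lies in a fibre. Thus the null curves are exactly the images of the fibres, and they all have class $\ell$.

Both $\Delta$ and the $\mu$-exceptional curves are $a$-trivial. So $\mu^{-1}(\operatorname{Sing}S)$ lies in finitely many fibres. Therefore **all but finitely many null curves are ordinary**, by which we mean that they are smooth rational, meet no other null curve, and have normal bundle $\mathcal O\oplus\mathcal O(-1)$. We now show that there are no exceptions.

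(2) *Every null curve $C$ is smooth rational.* By (0.4), $C$ has infinitely many small flat deformations. They are CM curves of class $\ell$, hence null curves, and so some of them are ordinary. Thus $\chi(\mathcal O_C)=1$ and $C\simeq\mathbf P_1$. Since $K_X\cdot C=-1$, we can write
$$N_C^*=\mathcal O(-k)\oplus\mathcal O(k+1),\qquad k\ge0 .$$

(3) *Every null curve is ordinary.* Let $\mathcal Z$ be the set of CM curves $Z\subset X$ of class $2\ell$ with $\chi(\mathcal O_Z)\le1$. It is open in the Douady space. The cycle of any CM curve $Z$ of class $2\ell$ is a sum $C+C'$ of two null curves.

- If $C\neq C'$, then $Z=C\cup C'$. It belongs to $\mathcal Z$ exactly when $C$ meets $C'$.
- If $C=C'$, then by (0.5) $Z$ belongs to $\mathcal Z$ exactly when it comes from a quotient of $N_C^*$ of negative degree. Such a quotient must kill $\mathcal O(k+1)$. So there is exactly one if $k\ge1$, and none if $k=0$.

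Only finitely many null curves fail to be ordinary, so $\mathcal Z$ is finite. But by (0.4), $\mathcal Z$ has dimension at least $2$ at each of its points. Hence $\mathcal Z$ is empty, which is our claim.

(4) *Conclusion.* A one-dimensional subspace of class $\ell$ with $\chi=1$ is a null curve, since additional points would raise $\chi$. So the null curves form an open and closed part of the Douady space. This part is a smooth curve, because $h^0(N_C)=1$ and $h^1(N_C)=0$.

Take a connected component; it is compact by (0.3.b). The universal family over it is a $\mathbf P_1$-bundle $P$. The map $P\to X$ is injective by (3). It is an immersion, because a non-zero section of $\mathcal O\oplus\mathcal O(-1)$ has no zeros. Its image is a compact surface contained in $S$, so $P\simeq S$. Finally, $S\cdot\ell=-M\cdot f=-1$. $\square$

**1.5.a Sublemma.** *Let $a$ be a nef class on a smooth compact Kähler surface $W$, with $a^2=0$ and $K_W\cdot a<0$. Then $a$ is a positive multiple of the fibre class of a map from $W$ onto a curve with general fibre $\mathbf P_1$.*

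**Proof.** We have $p_g(W)=0$. So $W$ is projective, $a$ is an $\mathbf R$-divisor class, and $a\in\overline{NE}(W)$. Decompose $a$ according to the cone theorem for projective surfaces. As $K_W\cdot a<0$, some extremal rational curve $C$ occurs with positive coefficient. As $a$ is nef with $a^2=0$, we get $a\cdot C=0$. In particular $W\neq\mathbf P_2$.

If $C$ is a $(-1)$-curve, then $a$ descends to the blow-down with the same properties, and we use induction on $b_2$. Otherwise $C$ is a fibre of a ruling, and the Hodge index theorem shows that $a$ is proportional to $C$. $\square$

**1.6 Theorem.** *A compact Kähler threefold with a critical class contains a $K_X$-negative rational curve and has a contraction $\varphi:X\to Y$ of type (b) or (c). In case (b), $Y$ is Kähler and $\varphi$ contracts an extremal ray.*

**Proof.** By (1.2), (1.4) and (1.5), the surface $S$ contains a rational null curve $\ell$, namely a line or a fibre. The contraction exists by (0.3.c). Assume that we are in case (b), and let $y=\varphi(S)$.

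Let $\eta$ be a Kähler form on $X$, and put $\lambda=-(\eta\cdot\ell)/(S\cdot\ell)>0$. Choose a hermitian metric on $\mathcal O_X(S)$, with curvature $\theta$, and let $s$ be the canonical section. Thus $dd^c\log|s|^2=[S]-\theta$.

The form $\eta+\lambda\theta$ has degree zero on all curves in $S$, since they are proportional to $\ell$ in $X$. These curves span $H_2(S,\mathbf R)$. So the form is exact on $U=\varphi^{-1}(V)$ for a small Stein neighbourhood $V$ of $y$. By (0.3.d) we have $H^1(U,\mathcal O_U)=0$, and therefore $\eta+\lambda\theta=dd^cv$ on $U$ with $v$ smooth. The function
$$u=v+\lambda\log|s|^2$$
is a potential for $\eta$ on $V\setminus\{y\}$, and it tends to $-\infty$ at $y$.

Choose a neighbourhood $V'\Subset V$ of $y$, and a smooth strictly plurisubharmonic function $\rho$ on $V$ with $\rho<u-1$ near $\partial V'$. The regularised maximum $\tilde u$ of $u$ and $\rho$ is smooth and strictly plurisubharmonic. It equals $\rho$ near $y$ and $u$ near $\partial V'$. Hence $dd^c\tilde u$ on $V'$ and $\eta$ outside $V'$ glue to a Kähler form $\eta_Y$ on $Y$.

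Moreover $\varphi^*\eta_Y=\eta+\lambda[S]+dd^c(\tilde u-u)$, where $\tilde u-u$ is extended by zero. So the class $\eta+\lambda S$ is non-negative on all curves. By (0.6), the ray $\mathbf R_+[\ell]$ is extremal. Since $S\cdot\ell<0$, its curves are exactly those contained in $S$. $\square$

## 2. Uniruled threefolds

**(2.1)** In this section $X$ is a uniruled non-algebraic compact Kähler threefold. By Kodaira's criterion, $X$ carries a non-zero holomorphic $2$-form.

Consider the rational quotient of $X$ [Ca92]. It is an almost holomorphic map whose general fibre $F$ is rationally connected and of positive dimension. As $F$ carries no holomorphic forms of positive degree, the $2$-form forces the base to be a surface. So $F\simeq\mathbf P_1$ and $K_X\cdot F=-2$. A general $F$ avoids any given analytic subset of dimension at most one.

Let $T$ be the normalisation of the component of the cycle space containing the general $F$. It is a compact surface and parametrises connected cycles $Z_t$. The graph $\mathcal C\subset T\times X$ is irreducible, and the projection $p:\mathcal C\to X$ is bimeromorphic.

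Choose a desingularisation $B\to T$, and a sequence of smooth blow-ups $\pi:\hat X\to X$ such that the induced map $g:\hat X\to B$ is holomorphic. The smooth surface $B$ is dominated by a Kähler manifold, so it is Kähler. It is not algebraic. Otherwise $g_*\mathcal O(-K_{\hat X})$ would embed $\hat X$ generically into an algebraic variety, and $X$ would be Moishezon and Kähler, hence projective.

We distinguish two cases, according to whether the following condition holds:

$(*)$ *For every Kähler class $\omega$ with $\omega\cdot F>2$, the class $K_X+\omega$ is non-negative on all curves.*

**2.2 Proposition.** *If $(*)$ fails, then $X$ has a critical class.*

**Proof.** (1) We first choose a nef class $b$ on $B$ which vanishes on all curves. Let $a(B)$ be the algebraic dimension.

If $a(B)=1$, then $B$ has an elliptic fibration whose fibres contain all curves. Let $b$ be the fibre class.

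If $a(B)=0$, then $B$ is a blown-up torus or K3 surface, and its curves span a negative definite subspace. Let $b$ be the projection of a Kähler class $\kappa$ onto the orthogonal complement of this subspace. Then $b\cdot\kappa=b^2>0$. By (0.2.i), $\kappa+sb$ is Kähler for all $s\ge0$, so $b$ is nef.

The class $g^*b$ vanishes on all curves. Descending one blow-up at a time, we get $g^*b=\pi^*\beta$, where $\beta$ vanishes on all curves of $X$.

For any Kähler class $\omega$ and any $s\ge0$, the class $\omega+s\beta$ lies in $\mathcal P$. For curves this is clear. For surfaces and for $X$ we compute on $\hat X$, where $\pi^*\beta$ is nef. So $\omega+s\beta$ is Kähler by (0.2.i), and it is general if $\omega$ is.

(2) As $(*)$ fails, there are a curve $C$ and a general Kähler class $\omega$ with $\omega\cdot F>2$ and $(K_X+\omega)\cdot C<0$. Choose $t_0>1$ such that $K_X+t_0\omega$ is Kähler, and put
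$$\alpha_{t,s}=K_X+t\omega+s\beta,\qquad 1\le t\le t_0 .$$
We claim that for large $s$ we have $\alpha_{t,s}^3>0$ for all these $t$.

If $a(B)=0$, then $\beta^3=0$ and $\beta^2=(b^2)[F]$. Uniformly in $t$,
$$\alpha_{t,s}^3=3s^2\,(b^2)\,(t\,\omega\cdot F-2)+O(s),$$
which proves the claim.

If $a(B)=1$, a general elliptic fibre avoids any given proper analytic subset of $B$. Its preimage $G$ is therefore a $\mathbf P_1$-bundle over an elliptic curve, disjoint from the exceptional locus of $\pi$. Thus $\beta=[G]$, $\beta^2=0$ and $K_X|_G=K_G$.

The classes $K_G$ and $F$ span $H^{1,1}(G,\mathbf R)$, with $K_G^2=F^2=0$ and $K_G\cdot F=-2$. Write $\omega|_G=-xK_G+yF$. Then $2x=\omega\cdot F>2$ and $4xy=\omega^2\cdot G>0$. The claim follows from
$$\alpha_{t,s}^3=3s\,(K_G+t\omega|_G)^2+O(1)=12\,s\,t\,y\,(tx-1)+O(1).$$

(3) Fix such an $s$. The class $\alpha_{t_0,s}$ is Kähler, while $\alpha_{1,s}$ is negative on $C$. So for some $t$ the class $\alpha_{t,s}$ lies on the boundary of the Kähler cone. This class is critical. $\square$

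**2.3 Theorem.** *If $(*)$ holds, then $T$ is a smooth non-algebraic Kähler surface and $X$ is a conic bundle over $T$. The projection contracts the extremal ray $R=\mathbf R_+[F]$.*

**Proof.** (1) Passing to the limit in $(*)$, we see that $\eta+\frac12(\eta\cdot F)K_X$ is non-negative on curves for every Kähler class $\eta$. So $R$ is extremal by (0.6). Every component of every $Z_t$ therefore lies in $R$ and is $K_X$-negative. In particular $Z_t$ has at most two components, counted with multiplicity.

(2) *The map $p$ is an isomorphism.* Let $\Sigma\subset X$ be the set of points lying on infinitely many $Z_t$. It is analytic of dimension at most one, and $p$ is an isomorphism over $X\setminus\Sigma$ by Zariski's main theorem. Suppose that $\Sigma$ contains a point $x_0$.

Then infinitely many components of cycles meet $\Sigma$. This is clear if infinitely many pass through $x_0$. If not, a fixed curve $C_0$ occurs in infinitely many cycles. In that case $C_0\subset\Sigma$, and the residual components meet $C_0$ by connectedness.

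We may therefore choose a component $C$ of some $Z_t$ with the following properties:

- $C$ contains a point $x\in\Sigma$;
- $C$ lies neither in $\Sigma$ nor in the image of the exceptional locus of $\pi$;
- $B\to T$ is an isomorphism over $t$.

The strict transform $\hat C\subset\hat X$ is then contracted by $g$. On the other hand, $g$ is not constant on $\pi^{-1}(x)$, because $x\in\Sigma$.

Take a Kähler class $\kappa$ on $B$, and write
$$\pi^*\gamma=g^*\kappa+E$$
with $\gamma$ a class on $X$ and $E$ a $\pi$-exceptional $\mathbf R$-divisor. Then $-E$ is $\pi$-nef. By the negativity lemma [KM98, 3.39], $E$ is effective and its support is a union of fibres of $\pi$.

Some curve in $\pi^{-1}(x)$ is not contracted by $g$, and $E$ is negative on it. So $\pi^{-1}(x)\subset\operatorname{Supp}E$. Thus $\hat C$ meets $E$ without being contained in it, and
$$\gamma\cdot C=E\cdot\hat C>0 .$$
But $\gamma\cdot F=0$ and $[C]\in R$. This contradiction shows that $\Sigma$ is empty.

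We obtain a map $\varphi:X\to T$ with connected one-dimensional fibres. Since $T$ is normal, $\varphi_*\mathcal O_X=\mathcal O_T$. By (1), $-K_X$ is $\varphi$-ample.

(3) *The surface $T$ is smooth.* By (0.3.d), $R^1\varphi_*\mathcal O_X=0$. As the fibres are one-dimensional, $H^1(\mathcal O_Z)=0$ for every subspace $Z$ of a fibre. So the reduced fibre $Z$ over a point $t$ is either $\mathbf P_1$ or two copies of $\mathbf P_1$ meeting transversally in one point.

Hence $Z$ has arbitrarily small simply connected neighbourhoods $U$. Since $Z$ has codimension two, $U\setminus Z$ is simply connected as well. Choose conical neighbourhoods $V'\subset V$ of $t$ with $\varphi^{-1}(V')\subset U\subset\varphi^{-1}(V)$. The homomorphism
$$\pi_1\big(\varphi^{-1}(V'\setminus t)\big)\longrightarrow\pi_1(V'\setminus t)=\pi_1(V\setminus t)$$
is onto, because $\varphi$ is proper with connected fibres. It also factors through $\pi_1(U\setminus Z)=1$. So $T$ is smooth at $t$ by (0.3.f), and we may take $B=T$.

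(4) Now $\varphi$ is flat, so each fibre $Z$ is a CM curve with $\chi(\mathcal O_Z)=1$. If $Z$ is reduced, it is a smooth conic or a pair of lines by (3).

Otherwise its cycle is $2C$ with $K_X\cdot C=-1$, and $J=\mathcal O_C(-1)$ in (0.5). The sequence
$$0\to\mathcal O_C\to\mathcal O_Z(-K_X)\to\mathcal O_C(1)\to0$$
then shows that $-K_X$ embeds $Z$ as a double line in $\mathbf P_2$. So $\varphi$ is a conic bundle, and it is a $\mathbf P_1$-bundle if all fibres are smooth.

Finally, $\varphi^*\kappa$ vanishes on $R$, so every curve in $R$ is contracted. The converse was shown in (1). $\square$

## 3. Proof of the Main Theorem

The hypotheses (I)–(III) enter only through the next lemma. The specialisation argument in its proof is the classical one, compare [Fu81].

**3.1 Lemma.** *Let $X$ be a compact Kähler threefold satisfying (I), (II) or (III). Then at least one of the following holds:*

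- *(A) $K_X\cdot\omega_1\cdot\omega_2\ge0$ for all Kähler classes $\omega_1,\omega_2$;*
- *(B) $X$ satisfies (I) and is uniruled.*

**Proof.** Under (II) or (III) some $mK_X$ with $m>0$ has a non-zero section, which gives (A).

Assume (I), and let $K_X\cdot\omega_1\cdot\omega_2<0$. After shrinking the base, the stability theorem of Kodaira and Spencer extends the $\omega_i$ to smooth families of Kähler forms $\omega_{i,t}$. The inequality persists on a nearby projective fibre $X_t$. So $K_{X_t}$ is not pseudo-effective, and $X_t$ is uniruled by (0.3.g).

A free rational curve in $X_t$ is also free in $\mathcal X$, so its deformations fill an open subset of $\mathcal X$. Let $W$ be their Zariski closure in the cycle space of $\mathcal X$. The members of $W$ lie in fibres, and all their components are rational, since they are limits of rational curves.

These members have a fixed homology class, so their $\omega_{1,t}$-volumes are locally bounded in $t$. By Bishop's compactness theorem, $W$ is proper over the base. Its members therefore sweep out a closed analytic subset of $\mathcal X$ with interior points, which must be all of $\mathcal X$. In particular $X_0$ is uniruled. $\square$

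**(3.2) End of the proof.** Let $X$ be as in the Main Theorem.

Suppose that (A) holds. Since $K_X$ is not nef, we can rescale a general Kähler class $\omega$ so that $\alpha=K_X+\omega$ lies on the boundary of the Kähler cone. By continuity, (A) also holds for nef classes, so
$$\alpha^3=\omega^3+K_X\cdot(\alpha^2+\alpha\cdot\omega+\omega^2)\ge\omega^3>0 .$$
Thus $\alpha$ is critical, and (1.6) gives all the assertions.

Suppose that (B) holds. Then $F$ is a rational curve with $K_X\cdot F<0$. If $(*)$ fails, we conclude by (2.2) and (1.6). If $(*)$ holds, then (2.3) gives a contraction of type (a) with the required properties. This is the only place where type (a) arises, and here (I) is in force. $\square$

**3.3 Remarks.** Two later improvements of the Main Theorem, both known from [HP16] and [HP15], fit directly into this proof. Neither was used above.

(1) By Brunella's theorem [Br06], every compact Kähler threefold satisfies (A) or is uniruled. If one accepts that result, the hypotheses (I)–(III) can be dropped.

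(2) The threefold $Y$ constructed in case (c) is Kähler as well. By (1.4) and (1.5), any surface $S'$ with $\alpha^2\cdot S'=0$ contains infinitely many null curves, so $S'=S$. Thus $\alpha$ has degree zero exactly on the subvarieties contracted by $\varphi$, and the Kähler criterion of [HP18, sect. 3] applies.
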